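\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\eb{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Cal{\mathcal}
\def\Pr{\operatorname{Pr}}
\def\diam{\operatorname{diam}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\title[Entropy estimates via a finite colouring]
{Entropy estimates for uniform attractors via a finite colouring of the phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Xiong, Kostianko, Sun and Zelik which bounds the Kolmogorov entropy of a uniform attractor when the external force is not translation-compact. The usual recursive construction of finer and finer coverings is replaced by one finite colouring of the phase space. Two trajectories which show the same colours and are driven by close forces end close to each other, so the estimate is obtained by counting words. The same count gives the existence of the attractor. The argument needs neither continuity of the processes nor a representation of the attractor by complete trajectories.
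\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

The attractor of an autonomous dissipative PDE usually has finite fractal dimension. A time-dependent external force changes this picture. For an equation
\begin{equation}\label{1.eq}
\partial_tu=A(u)+\mu(t),\qquad u\big|_{t=\tau}=\xi\in E,
\end{equation}
one studies simultaneously the solution operators $U_\nu(t,\tau)$ for all forces $\nu$ in the hull $\Cal H(\mu)$, that is, in the closure of the time shifts of $\mu$. The smallest compact set $\Cal A\subset E$ which attracts bounded sets uniformly in $\nu$ is the uniform attractor. It is often infinite-dimensional, and its size is then measured by the Kolmogorov $\eb$-entropy $\Bbb H_\eb(\Cal A,E)$.

Vishik and Chepyzhov \cite{VC,CV} bounded this entropy by a multiple of $\log_2\frac1\eb$ plus the entropy of the hull on a time interval of length of order $\log_2\frac1\eb$. The second term is finite only for translation-compact forces. Xiong, Kostianko, Sun and Zelik \cite{XKSZ} removed this restriction by replacing the hull with its image under a suitable map $\Pr(\eb)$, in practice a mollifier in space and time. Their main result, \cite[Theorem 3.7]{XKSZ}, deduces such a bound from one inequality for the difference of two trajectories. In this inequality, \eqref{3.sq} below, the difference of the initial data enters through a contracting term and through the norm of a space $W$ into which $E$ is compactly embedded. They then verify the inequality for damped wave equations and for the 2D Navier--Stokes system. A different bound, based on the weak topology of the hull, is given in \cite{XS}.

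All proofs of estimates of this type known to us construct coverings recursively. This is the scheme of Ladyzhenskaya \cite{Lad}, of the smoothing method \cite{EMZ} and of the quasi-stability method \cite{CL}; see \cite{Zel,CS} for recent accounts. At each step of the proof in \cite{XKSZ}, every ball of the current covering is covered again in $W$. The new centres are moved into the absorbing set and mapped forward, while the radii in both norms and the number of balls are tracked. The existence of the attractor is proved by a separate argument, and the coverings are transferred to it through its representation by complete trajectories.

The aim of this paper is to prove the same theorem without this construction. We colour $E$ once, in finitely many colours, so that two points of the same colour at distance at most $1$ in $E$ are very close in $W$. A suitable colouring is
$$
\chi(x)=\big(\lfloor f_1(x)\rfloor,\dots,\lfloor f_m(x)\rfloor\big)\bmod 3
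$$
with linear functionals $f_i$. We then record the colours of $u_j/r_j$, where $u_j$ is the state of a trajectory after $j$ time steps and the scale $r_j$ is halved at every step. If two trajectories have the same record and close forces, the bound for their distance is halved at every step too. The required covering is thus given by a formula, and its cardinality is at most the number of possible records. No intermediate coverings or approximating trajectories appear, and the only induction concerns the distance between two given trajectories.

Colourings by residues are well known in other subjects. They are used to bound chromatic numbers of Cayley graphs, see Katznelson \cite{Kat}, and to transmit a point to a receiver who already knows a nearby one, see \cite{DGMAA}. Quantizing a trajectory at geometrically decreasing scales is standard in state estimation \cite{LM}, and observing it through finitely many functionals goes back to Foias and Prodi \cite{FP}. The passage from finite coverings to the existence of an attractor is also standard, cf. \cite{CCP,CS}. Our contribution is the use of a fixed colouring in place of the recursive coverings, which we have not found in the literature on attractors.

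Section \ref{s2} fixes the notation. Section \ref{s3} contains the theorem and its complete proof. In Section \ref{s4} we write down an explicit colouring for Hilbert spaces and comment on the scope of the method.

\section{Preliminaries. External forces and uniform attractors}\label{s2}

This section contains only definitions; see \cite{CV,SZ,XKSZ} for the background. All Banach spaces are regarded as real.

Let $H$ be a reflexive Banach space. For an $H$-valued Borel measure $\nu$ with locally finite variation $|\nu|$ and an interval $I\subset\R$, put
$$
\|\nu\|_{M_b(I,H)}:=\sup_{t\in\R}|\nu|\big(I\cap[t,t+1]\big),
$$
and let $M_b(I,H)$ be the space of measures on $I$ for which this norm is finite. The shifts are defined by $(T(h)\nu)(J):=\nu(J+h)$. We use only one property of these norms:
\begin{equation}\label{2.norm}
\|T(h)\nu\|_{M_b([0,s],H)}\le\|\nu\|_{M_b(I,H)}\quad\text{whenever }[h,h+s]\subset I.
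\end{equation}
The hull $\Cal H=\Cal H(\mu)$ of $\mu\in M_b(\R,H)$ is the closure of $\{T(h)\mu:h\in\R\}$ in the local weak-star topology. It is a compact Hausdorff space, and every $T(h)$ maps it continuously onto itself.

\begin{definition}\label{Def.proc}
A \emph{family of processes} in a Banach space $E$ consists of maps $U_\nu(t,\tau):E\to E$, $\nu\in\Cal H$, $t\ge\tau$, such that $U_\nu(\tau,\tau)=\operatorname{Id}$ and
\begin{equation}\label{2.proc}
U_\nu(t,\tau)=U_\nu(t,t')\circ U_\nu(t',\tau),\qquad
U_\nu(t+h,\tau+h)=U_{T(h)\nu}(t,\tau)
\end{equation}
for $t\ge t'\ge\tau$ and $h\in\R$. A set $\Cal B\subset E$ is \emph{uniformly absorbing} if, for every bounded $B\subset E$, we have $U_\nu(t,0)B\subset\Cal B$ for all $\nu\in\Cal H$ and all $t\ge T_B$, where $T_B$ depends only on $B$. A set is \emph{uniformly attracting} if each of its neighbourhoods in $E$ is uniformly absorbing. The \emph{strong uniform attractor} is the smallest compact uniformly attracting set.
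\end{definition}

\begin{remark}\label{Rem.ext}
For weakly continuous processes, the uniform attractor is also defined in \cite{XKSZ} through the semigroup
$$
\Bbb S(t)(\xi,\nu):=(U_\nu(t,0)\xi,T(t)\nu)
$$
on $E\times\Cal H$, where $E$ carries the norm topology. A global attractor of $\Bbb S(t)$ is a compact set $\Bbb A$ such that $\Bbb S(t)\Bbb A=\Bbb A$ for all $t\ge0$ and such that, for every bounded $B\subset E$, the set $\Bbb S(t)(B\times\Cal H)$ eventually stays in any given neighbourhood of $\Bbb A$. The uniform attractor is then the projection $\Pi_1\Bbb A$ to $E$. Corollary \ref{Cor.ext} covers this definition as well.
\end{remark}

\begin{definition}
For a totally bounded subset $K$ of a normed space $X$, let $N_\eb(K,X)$ be the least number of closed $\eb$-balls which cover $K$. The \emph{Kolmogorov $\eb$-entropy} of $K$ is $\Bbb H_\eb(K,X):=\log_2N_\eb(K,X)$. When $X=M_b(I,H)$, measures on $\R$ are understood to be restricted to $I$.
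\end{definition}

\section{Uniform attractors and entropy: a proof by colouring}\label{s3}

The following statement is \cite[Theorem 3.7]{XKSZ}. We have dropped the assumptions which the proof does not use: reflexivity of $E$, non-atomicity of the forces and weak continuity of the processes. Dissipativity enters only through the absorbing set.

\begin{theorem}\label{Th.main}
Let the Banach space $E$ be compactly embedded in a Banach space $W$. Let $U_\nu(t,\tau)$, $\nu\in\Cal H$, be a family of processes in $E$ with a bounded uniformly absorbing set $\Cal B$, and let $s>0$ be such that
\begin{equation}\label{3.inv}
U_\nu(s,0)\Cal B\subset\Cal B,\qquad\nu\in\Cal H.
\end{equation}
Suppose that for every $\delta>0$ there is a map $\Pr(\delta):\Cal H\to M_b(\R,H)$ which commutes with the shifts, whose image is precompact in $M_b(I,H)$ for every compact interval $I$, and which satisfies
\begin{multline}\label{3.sq}
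\|U_\nu(s,0)\xi-U_{\nu'}(s,0)\xi'\|_E\le\tfrac1{16}\|\xi-\xi'\|_E+L\|\xi-\xi'\|_W\\
+\delta+C\|\Pr(\delta)\nu-\Pr(\delta)\nu'\|_{M_b([0,s],H)}
\end{multline}
for all $\xi,\xi'\in\Cal B$ and $\nu,\nu'\in\Cal H$, with constants $L,C\ge0$ independent of $\delta$.

Then the strong uniform attractor $\Cal A$ exists, and for $0<\eb\le R_0$
\begin{equation}\label{3.ent}
\Bbb H_\eb(\Cal A,E)\le C_1\log_2\tfrac{2R_0}\eb
+\Bbb H_{\eb/K_1}\Big(\Pr(\eb/K_1)\Cal H,\ M_b\big([0,s\log_2\tfrac{2R_0}\eb],H\big)\Big).
\end{equation}
Here $R_0$ is any positive number with $R_0\ge\diam_E\Cal B$, $K_1=4(1+2C)$, and $C_1$ depends only on $L$ and on the embedding $E\subset W$.
\end{theorem}

We begin with the colouring, which does not involve the dynamics.

\begin{lemma}\label{Lem.col}
For every $\theta>0$ there is a map $\chi$ from $E$ to a finite set such that
\begin{equation}\label{3.col}
\chi(x)=\chi(y)\ \text{ and }\ \|x-y\|_E\le1\quad\Longrightarrow\quad L\|x-y\|_W\le\theta.
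\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be the closure in $W$ of $\{z\in E:\|z\|_E\le1,\ L\|z\|_W>\theta\}$. It is compact and does not contain $0$. By the Hahn--Banach theorem, the open slabs $\{z:1<f(z)<2\}$, $f\in W^*$, cover $W\setminus\{0\}$. So finitely many of them, given by $f_1,\dots,f_m$, cover $S$. Put
$$
\chi(x):=\big(\lfloor f_1(x)\rfloor,\dots,\lfloor f_m(x)\rfloor\big)\bmod3\ \in(\Z/3\Z)^m.
$$
If $x-y\in S$, then $1<f_i(x)-f_i(y)<2$ for some $i$. The integer parts of $f_i(x)$ and $f_i(y)$ then differ by $1$ or $2$, so $\chi(x)\ne\chi(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.main}]
Take $\chi$ from Lemma \ref{Lem.col} with $\theta=\frac14$, and let $n$ be its number of colours. Put
$$
X_k:=\{U_\nu(ks,0)\xi:\ \xi\in\Cal B,\ \nu\in\Cal H\}.
$$

\emph{Step 1. Counting words.} Fix $0<\eb\le R_0$ and set
$$
\ell:=\log_2\tfrac{2R_0}\eb,\qquad k:=\lfloor\ell\rfloor,\qquad\delta:=\eb/K_1,\qquad r_j:=2^{k-j}\eb.
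$$
Then $r_0\ge R_0$ and $r_k=\eb$. Cover $\Pr(\delta)\Cal H$ by the least possible number $N$ of $\delta$-balls in $M_b([0,s\ell],H)$. For each $\nu\in\Cal H$, let $b(\nu)$ be one of these balls which contains $\Pr(\delta)\nu$.

A pair $(\xi,\nu)\in\Cal B\times\Cal H$ generates the points $u_j:=U_\nu(js,0)\xi$. By \eqref{2.proc} and \eqref{3.inv}, they satisfy $u_{j+1}=U_{T(js)\nu}(s,0)u_j$ and lie in $\Cal B$. We assign to the pair the word
\begin{equation}\label{3.word}
\big(b(\nu);\ \chi(u_0/r_0),\ \dots,\ \chi(u_{k-1}/r_{k-1})\big).
\end{equation}
We claim that if $(\xi,\nu)$ and $(\xi',\nu')$ have the same word, then
\begin{equation}\label{3.claim}
\|u_j-u_j'\|_E\le r_j,\qquad j=0,\dots,k.
\end{equation}
This holds for $j=0$ since $r_0\ge\diam_E\Cal B$. Suppose it holds for some $j<k$. Then \eqref{3.col}, applied to $u_j/r_j$ and $u_j'/r_j$, gives $L\|u_j-u_j'\|_W\le r_j/4$. Now use \eqref{3.sq} with the forces $T(js)\nu$ and $T(js)\nu'$. Its last term is at most $2C\delta$, by \eqref{2.norm}, because $b(\nu)=b(\nu')$ and $\Pr(\delta)$ commutes with the shifts. Since $(1+2C)\delta=\eb/4\le r_j/8$, we get
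\begin{equation}\label{3.step}
\|u_{j+1}-u_{j+1}'\|_E\le\frac{r_j}{16}+\frac{r_j}4+\frac{r_j}8<\frac{r_j}2=r_{j+1},
\end{equation}
which proves the claim.

There are at most $Nn^k$ words, and the endpoints $u_k$ belonging to one word form a set of diameter at most $\eb$. Taking closures in $E$, we conclude that
\begin{equation}\label{3.cov}
\overline{X_k}\ \text{ is a union of at most $Nn^k$ sets of diameter at most $\eb$.}
\end{equation}

\emph{Step 2. The attractor.} Put $\Cal A:=\bigcap_{k\ge0}\overline{X_k}$. By \eqref{3.cov}, this closed set is totally bounded, hence compact, and
$$
\Bbb H_\eb(\Cal A,E)\le\ell\log_2n+\log_2N.
$$
This is \eqref{3.ent} with $C_1=\log_2n$. It remains to check that $\Cal A$ is the uniform attractor.

For $t\ge ks$ we have
$$
U_\nu(t,0)=U_{T(t-ks)\nu}(ks,0)\circ U_\nu(t-ks,0).
$$
Hence every $X_k$ is uniformly absorbing, and $X_{k+1}\subset X_k$ by \eqref{3.inv}. Any sequence $x_k\in X_k$ is therefore totally bounded, by \eqref{3.cov}, so it has a convergent subsequence, and the limit lies in $\Cal A$. Consequently, every neighbourhood of $\Cal A$ contains some $X_k$, and $\Cal A$ is uniformly attracting. Finally, let $Z$ be any compact uniformly attracting set. For each $\eta>0$, the closed $\eta$-neighbourhood of $Z$ absorbs $\Cal B$, so it contains some $\overline{X_k}$. Thus $\Cal A\subset Z$, and the theorem is proved.
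\end{proof}

For completeness, we include the standard argument which relates $\Cal A$ to the second definition of the attractor. Its continuity assumption is among the hypotheses of \cite[Theorem 3.7]{XKSZ}.

\begin{corollary}\label{Cor.ext}
Suppose, in addition, that the maps $(\xi,\nu)\mapsto U_\nu(t,0)\xi$ are continuous when $E$ carries the weak topology. Then $\Bbb S(t)$ has a global attractor $\Bbb A$ in the sense of Remark \ref{Rem.ext}, and $\Pi_1\Bbb A=\Cal A$.
\end{corollary}

\begin{proof}
Let $\Bbb A:=\bigcap_{T\ge0}\overline{\bigcup_{t\ge T}\Bbb S(t)(\Cal B\times\Cal H)}$. This is a closed subset of $\Cal A\times\Cal H$, so it is compact. Let $B\subset E$ be bounded. Every net $\Bbb S(t_\alpha)z_\alpha$ with $z_\alpha\in B\times\Cal H$ and $t_\alpha\to\infty$ has a convergent subnet, since its first components approach the compact set $\Cal A$ and $\Cal H$ is compact. The limit lies in $\Bbb A$ because $\Cal B$ is absorbing. Hence $\Bbb A$ attracts $B\times\Cal H$. In particular, $\Pi_1\Bbb A\subset\Cal A$ is compact and uniformly attracting, so it equals $\Cal A$.

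To prove invariance, fix $t\ge0$ and write $z\in\Bbb A$ as the limit of such a net. Along a subnet, $\Bbb S(t_\alpha\pm t)z_\alpha\to z^\pm\in\Bbb A$. Weak continuity gives $\Bbb S(t)z=z^+$ and $\Bbb S(t)z^-=z$. Hence $\Bbb S(t)\Bbb A=\Bbb A$.
\end{proof}

\begin{remark}\label{Rem.var}
The two variants noted in \cite[Remark 3.8]{XKSZ} follow in the same way.

First, the spaces $M_b(I,H)$ may be replaced throughout by $L^p_b(I,H)$ or $L^p(I,H)$, since these norms also satisfy \eqref{2.norm}.

Second, the factor $\frac1{16}$ may be replaced by any $\kappa\in[0,1)$. Take $\theta=(1-\kappa)/3$ in Lemma \ref{Lem.col} and put
$$
q=1-\theta,\quad a=\log_2\tfrac1q\in(0,1),\quad k=\lfloor\ell/a\rfloor,\quad r_j=q^{j-k}\eb,\quad K_1=(1+2C)/\theta.
$$
Then $r_0\ge R_0$, and \eqref{3.step} becomes $\|u_{j+1}-u'_{j+1}\|_E\le(\kappa+2\theta)r_j=r_{j+1}$. This gives \eqref{3.ent} with $C_1=a^{-1}\log_2n$ and the time interval $[0,s\ell/a]$.
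\end{remark}

\section{Examples and concluding remarks}\label{s4}

Theorem \ref{Th.main}, like its original version, does not specify $C_1$. For a general pair $E\subset W$ we do not claim that Lemma \ref{Lem.col} gives as good a value as the covering method. However, any colouring with property \eqref{3.col} can be used in the proof, and in Hilbert spaces there is an explicit one.

\begin{example}
Let $E$ be a Hilbert space, and let $x_i$ be the coordinates of $x$ in an orthonormal basis. Suppose that $\|x\|_W^2=\sum_ia_i^2x_i^2$, where $1\ge a_1\ge a_2\ge\dots$ and $a_i\to0$. Up to normalization, the spaces used in \cite{XKSZ} for the wave and Navier--Stokes equations are of this form. Assuming $L>0$, choose $m\ge1$ with $La_{m+1}\le\frac18$ and put
$$
h:=\frac1{8L\sqrt m},\qquad M:=\lceil1+1/h\rceil,\qquad
\chi(x):=\big(\lfloor x_1/h\rfloor,\dots,\lfloor x_m/h\rfloor\big)\bmod M.
$$
If $\|x-y\|_E\le1$, the integers $\lfloor x_i/h\rfloor$ and $\lfloor y_i/h\rfloor$ differ by less than $M$. If also $\chi(x)=\chi(y)$, they coincide for $i\le m$, so that $|x_i-y_i|<h$ for these $i$. Therefore
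$$
L\|x-y\|_W\le Lh\sqrt m+La_{m+1}\le\tfrac14,
$$
and \eqref{3.ent} holds with $C_1=m\log_2\lceil1+8L\sqrt m\,\rceil$.
\end{example}

\begin{remark}
The colouring gives a discrete analogue of determining functionals. Let two trajectories start in $\Cal B$ and be driven by the same force. Then the last term of \eqref{3.sq} vanishes and we may let $\delta\to0$. The induction \eqref{3.step} now shows that if
$$
\chi(2^ju_j/R_0)=\chi(2^ju_j'/R_0)\quad\text{for all }j\ge0,
$$
then $\|u_j-u_j'\|_E\le2^{-j}R_0$ for all $j\ge0$. Thus a fixed number of bits per time step determines a trajectory up to an exponentially decaying error. Each letter is computed from the current state and the time alone.
\end{remark}

\begin{remark}
The entropy bounds for concrete equations in \cite[Sections 4--6]{XKSZ} are obtained by verifying \eqref{3.sq} and applying the abstract theorem. We have not altered these verifications, and they combine with Theorem \ref{Th.main} and Remark \ref{Rem.var} as they stand.

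The last remark of \cite{XKSZ} asks how to estimate the entropy of a uniform attractor which is not represented by complete trajectories, as may happen when the force has atoms. Theorem \ref{Th.main} shows that this representation is not needed once \eqref{3.sq} is known. It does not provide such an inequality for forces with atoms, and we do not address that part of the question here.
\end{remark}

\end{document}
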